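\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\st}{st}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\nbhd}{\mathcal{N}}

\begin{document}

\title[Short proofs of the RAAGedy criteria]{Short proofs of the criteria for RAAGedy right-angled Coxeter groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cashen, Dani, Edletzberger, and Karrer found graphical criteria for a right-angled Coxeter group to be, or not to be, quasiisometric to a right-angled Artin group. We give short proofs of their main criteria, mostly under weaker hypotheses.

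On the positive side, cloning is a special case of unfolding, and in a subgroup of index six unfolding merely replaces a free group of rank two by one of rank five. No restriction on the dimension is needed.

On the negative side, the ladder obstruction follows from looking at a single wall, and the compliant cycle obstruction holds without its auxiliary hypotheses on hyperbolicity or quasiisometry orbits.
\end{abstract}

\maketitle

\section{Introduction}

Which right-angled Coxeter groups (RACGs) have the large scale geometry of a right-angled Artin group (RAAG)? Cashen, Dani, Edletzberger, and Karrer \cite{CDEK} call a graph $\Gamma$ \emph{RAAGedy} if the RACG $W_\Gamma$ is quasiisometric to some RAAG $A_\Delta$. Their main result is a list of criteria on $\Gamma$, some implying that it is RAAGedy and some that it is not.

We reprove the criteria that come from their new constructions: cloning, unfolding, and configurations of product regions. We do not revisit the obstructions that they specialize from JSJ theory and Morse boundaries, or their computer enumeration of small graphs.

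\subsection{Background}
Davis and Januszkiewicz \cite{DJ} showed that $W_\Gamma$ is commensurable to a RAAG if the vertices of $\Gamma$ can be partitioned into pairs with equal links. Dani and Levcovitz \cite{DL} gave another sufficient condition, and Nguyen and Tran \cite{NT} treated planar graphs. Further obstructions, coming from boundaries, appear in \cite{CKR,Mu}. The obstructions considered here rest on rigidity theorems of Huang \cite{Hua} and Oh \cite{Oh}, as they do in \cite{CDEK}.

\subsection{Summary of the main results}
The labels follow \cite{CDEK}. The terminology is in Section~\ref{sec:graphs} and Definitions~\ref{def:unfold} and~\ref{def:cycle}.

\begin{theorem}[RAAGedy criteria]\label{thm:pos}
Let $\Gamma$ be any finite simple graph.
\begin{enumerate}
\item[($\Xi$)] Unfolding $\Gamma$, or cloning a clonable vertex, does not change the biLipschitz type of $W_\Gamma$.
\item[(CND)] Suppose there is a clique $Q$ such that every unclonable singleton lies in $Q$ or is a satellite of a vertex of $Q$. Then $\Gamma$ is RAAGedy.
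\end{enumerate}
\end{theorem}

\begin{theorem}[Non-RAAGedy criteria]\label{thm:neg}
Let $\Gamma$ be incomplete and triangle-free, with no separating clique. Each of the following implies that $\Gamma$ is not RAAGedy.
\begin{enumerate}
\item[(NS)] $\Gamma$ is not strongly CFS.
\item[(L)] There are distinct nonadjacent vertices $r,s$ with this property: for every maximal thick join $J$ there are maximal thick joins $J_0,\dots,J_k$ with $r\in J_0$ and $s\in J_k$, such that consecutive ones share a square and none shares a square with $J$.
\item[(CC)] $\Gamma$ has a compliant cycle.
\end{enumerate}
\end{theorem}

Theorem~\ref{thm:pos}, in the precise form proved in Section~\ref{sec:pos}, contains Propositions~4.10 and~4.19 and Theorem~4.16 of \cite{CDEK}, which concern triangle-free graphs. Theorem~\ref{thm:neg} contains the obstructions of their Theorems~6.1, 6.16, and~7.5. Where our formulation differs, we check that it covers theirs. Their criteria ($\Xi$R) and ($\Xi$NR) consist of applying ($\Xi$) and link doubling before one of the other tests.

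\subsection{Comparison to Cashen--Dani--Edletzberger--Karrer}
In \cite{CDEK}, cloning and unfolding each require a two-phase inductive rearrangement of a colored tree, and the resulting maps are assembled into a tree of quasiisometries. We replace all of this with the computation of one kernel and two elementary lemmas.

Their ladder criterion uses a bottleneck estimate for the maximal product region graph, a comparison with a hierarchically hyperbolic structure, and stability of subgroups. We keep only their observation about the product regions crossed by a wall.

For compliant cycles we keep their idea of projecting to a standard subcomplex of the RAAG, where bounded projections are points. The new ingredient, Lemma~\ref{lem:local}, makes this projection locally constant far from the subcomplex. It removes the need for their auxiliary quasiisometry, and with it the minimality assumption and alternatives (a) and (b) of their Theorem~7.5. A short induction replaces their planar construction.

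No result of \cite{CDEK} is assumed below.

\section{Preliminaries}

The material of this section is known, up to minor variations.

\subsection{Graphs}\label{sec:graphs}
Presentation graphs are finite and simple. Subgraphs are induced and are identified with their vertex sets. The empty set is a clique.

A vertex $v$ is a \emph{satellite} of $w\neq v$ if $\lk(v)\subset\lk(w)$, which forces $v$ and $w$ to be nonadjacent. They are \emph{twins} if the links are equal. A \emph{singleton} is a vertex without twins. \emph{Cloning} $v$ adds a new vertex with link $\lk(v)$. Call $v$ \emph{clonable} if it is a satellite of two distinct nonadjacent vertices. In a connected triangle-free graph their nonadjacency is automatic, so this agrees with \cite{CDEK}.

In a triangle-free graph, a \emph{join} $S*T$ is a complete bipartite subgraph with nonempty sides $S,T$. It is \emph{thick} if $|S|,|T|\geq2$. The \emph{diagonal graph} has a vertex for each pair of opposite corners of a square, and an edge between the two diagonals of each square. A graph is \emph{strongly CFS} if its diagonal graph is connected and each of its non-cone vertices lies in a square.

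\subsection{BiLipschitz maps}
Groups carry word metrics, so a bijective quasiisometry between them is biLipschitz. Write $\F_n$ for the free group of rank $n$. The first lemma is due to Papasoglu \cite{Pap}, and the proof is in the spirit of Whyte \cite{Why}.

\begin{lemma}\label{lem:free}
$\F_2$ and $\F_5$ are biLipschitz equivalent.
\end{lemma}
\begin{proof}
Let $K\cong\F_5$ be the kernel of the map $\F_2=\langle x,y\rangle\to\Z/4$ with $x\mapsto1$ and $y\mapsto0$. Send a reduced word $g$ to $gy^{\pm1}x^k$, choosing the sign so that there is no cancellation and $0\leq k\leq3$ so that the result is in $K$. This map is injective, since deleting the last $y^{\pm1}$ and everything after it recovers $g$. It moves points a distance at most $4$. The Schr\"oder--Bernstein construction, applied to this map and the inclusion of $K$, gives a bijection $K\to\F_2$ that also moves points at most $4$. As $K$ has finite index, this bijection is a quasiisometry.
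\end{proof}

The second lemma adapts a familiar normal form argument for free products and graph products; see \cite{PW} and \cite[Lemma~17.2]{EH}.

\begin{lemma}\label{lem:replace}
Let $N,U,V$ be finitely generated groups, with $U$ and $V$ biLipschitz equivalent, and let $H\leq N$. There is a biLipschitz bijection
\[\Phi\colon N*_H(H\times U)\to N*_H(H\times V)\]
such that $\Phi(gn)=\Phi(g)n$ for all $g$ and all $n\in N$.
\end{lemma}
\begin{proof}
Let $f\colon U\to V$ be a $\lambda$--biLipschitz bijection with $f(1)=1$. Choose representatives, including $1$, for the left cosets of $H$ in $N$. Each element of the first amalgam has a unique normal form
\[g=r_1u_1r_2u_2\cdots r_ku_kn,\]
where $k\geq0$, $u_i\in U-\{1\}$, $n\in N$, and the $r_i$ are representatives, nontrivial for $i\geq2$. The second amalgam has analogous normal forms. Replacing each $u_i$ by $f(u_i)$ therefore defines a bijection $\Phi$ that commutes with right multiplication by $N$.

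Let $u$ be a generator of $U$. If $k\geq1$ and $n\in H$, then $u$ commutes with $n$, so $\Phi(gu)=\Phi(g)f(u_k)^{-1}f(u_ku)$. This holds even when $u_ku=1$. Otherwise $u$ becomes a new syllable of the normal form, and $\Phi(gu)=\Phi(g)f(u)$. In both cases $d(\Phi(g),\Phi(gu))\leq\lambda$. So $\Phi$ is Lipschitz, and by symmetry so is its inverse.
\end{proof}

Nothing more is needed for Theorem~\ref{thm:pos}.

\subsection{Convex sets and projections}
Let $G$ be a RACG or a RAAG. We identify it with the vertex set of its usual CAT(0) cube complex, namely the Davis complex or the universal cover of the Salvetti complex. Walls are labelled by generators, and crossing walls have adjacent labels. A \emph{standard set} is a coset $gG_S$ of a special subgroup. It is convex, and the walls crossing it have labels in $S$. A \emph{flat} is a convex subcomplex isomorphic to the square tiling of the plane.

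For convex sets $X$ and $Z$, the closest point projection $\pi_X$ has the following basic properties; see \cite{DS} and \cite[Section~2]{BHS}.
\begin{enumerate}
\item[(P1)] No wall crossing $X$ separates a point $z$ from $\pi_X(z)$. Hence $\pi_X$ is $1$--Lipschitz, and a wall crosses $\pi_X(Z)$ exactly when it crosses both $X$ and $Z$.
\item[(P2)] $\pi_X(Z)$ is convex and consists of the points of $X$ at distance $d(X,Z)$ from $Z$. If $x\in X$ and $z\in Z$ realize this distance, every wall separating $x$ from $z$ separates $X$ from $Z$.
\end{enumerate}
Consequently, for $R\geq d(X,Z)$, closed neighborhoods satisfy
\begin{equation}\label{eq:coarse}
\pi_X(Z)\subset\nbhd_R(X)\cap\nbhd_R(Z)\subset\nbhd_{3R}(\pi_X(Z)).
\end{equation}
Applying this on both sides of a quasiisometry gives:

\begin{lemma}\label{lem:qiproj}
Suppose a quasiisometry $\phi$ sends convex sets $X,Z$ to within Hausdorff distance $C$ of convex sets $X',Z'$. Then the Hausdorff distance between $\phi(\pi_X(Z))$ and $\pi_{X'}(Z')$ is bounded in terms of $C$, $d(X,Z)$, and the constants of $\phi$.
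\end{lemma}

\begin{lemma}\label{lem:standard}
If $h$ is a shortest element of $G_ShG_T$, then $\pi_{G_S}(hG_T)=G_U$, where $U$ consists of the vertices of $S\cap T$ adjacent to every letter of $h$. In particular, the projection of one standard set to another is standard.
\end{lemma}
\begin{proof}
For $u\in G_U$, the points $u$ and $uh=hu$ realize the distance between the cosets, so $u$ lies in the projection. Conversely, a wall crossing the projection crosses both cosets. It therefore crosses every wall separating $1$ from $h$, so its label is in $U$. As the projection is connected, it equals $G_U$. Finally, every pair of standard sets is a translate of a pair of this form.
\end{proof}

\subsection{Maximal product regions}\label{sec:setup}
Here and in Sections~\ref{sec:mprg} and~\ref{sec:cc}, $\Gamma$ is incomplete and triangle-free with no separating clique, and $\phi\colon W_\Gamma\to A_\Delta$ is a quasiisometry. The group $W_\Gamma$ is one-ended \cite[Section~8.7]{Dav} and has asymptotic dimension at most $2$ \cite{Wri}. So $\Delta$ is connected and triangle-free, and has at least two vertices.

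A \emph{region of type $J$} is a coset $gW_J$ with $J$ a maximal thick join of $\Gamma$, or a coset $gA_J$ with $J$ a maximal join of $\Delta$. A region is a product of two infinite leafless trees. Conversely, the labels on the two factors of any such product subcomplex form a join, thick in the RACG case, so the subcomplex lies in a region. Thus the regions are the maximal product subcomplexes of \cite{Oh}.

The next theorem is proved in the cited papers for universal covers of compact weakly special square complexes, a class that includes our two complexes \cite[Section~5]{Hua}.

\begin{theorem}\label{thm:rigid}
There is a constant $C$ such that:
\begin{enumerate}
\item \textup{(Oh \cite[Theorem~B]{Oh}; see also \cite{Oh26})} There is a bijection $\phi_*$ from the regions of $W_\Gamma$ to those of $A_\Delta$ with $d_{\mathrm{Haus}}(\phi(Z),\phi_*(Z))\leq C$ for all $Z$.
\item \textup{(Huang \cite[Theorem~1.3]{Hua})} For each flat $E'$ of $A_\Delta$ there is a flat $E$ of $W_\Gamma$ with $d_{\mathrm{Haus}}(\phi(E),E')\leq C$.
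\end{enumerate}
\end{theorem}

We also use a special case of a theorem of Kapovich, Kleiner, and Leeb.

\begin{theorem}[{\cite[Theorem~B]{KKL}}]\label{thm:kkl}
Let $\mathcal T,\mathcal T_1,\mathcal T_2$ be infinite regular trees of finite valence, with $\mathcal T$ not a line, and let $\psi\colon\mathcal T\times\mathbb R\to\mathcal T_1\times\mathcal T_2$ be a quasiisometry. Then one $\mathcal T_i$ is a line, and each $\psi(\{x\}\times\mathbb R)$ is at bounded Hausdorff distance from a fiber parallel to that factor. The bound depends only on the trees and the constants of $\psi$.
\end{theorem}

\section{Establishing that a graph is RAAGedy}\label{sec:pos}

In this section $\Gamma$ is arbitrary.

\subsection{Unfolding}

\begin{definition}\label{def:unfold}
Suppose $\Gamma$ is obtained by gluing graphs $\Gamma_1$ and $\Gamma_2$ along a common subgraph $L\sqcup\{c\}$, where $L\subset\lk(c)$. Suppose each $\Gamma_i$ has a vertex $a_i\neq c$ that is adjacent to every vertex of $L$ but not to $c$. The \emph{unfolding} $\Gamma'$ is obtained by gluing $\Gamma_1$ and $\Gamma_2$ along $L$ alone, so that it has two copies of $c$.
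\end{definition}

\begin{remark}
In the notation of \cite[Proposition~4.19]{CDEK}, take $\Gamma_1=\bar G$, $\Gamma_2=\bar H\cup B$, $L=F$, $a_1\in A$, and $a_2\in B$. The second copy of $c$ is their vertex $d$.
\end{remark}

Put $W_i=W_{\Gamma_i}$ and $H=W_L$, so that
\[W_\Gamma=W_1*_{H\times\langle c\rangle}W_2,\qquad W_{\Gamma'}=W_1*_HW_2.\]

\begin{proposition}\label{prop:unfold}
There are biLipschitz bijections $\phi_1,\phi_2\colon W_\Gamma\to W_{\Gamma'}$, at bounded distance from each other, with $\phi_i(gw)=\phi_i(g)w$ for all $g\in W_\Gamma$ and $w\in W_i$.
\end{proposition}

Thus $\phi_i$ matches up the cosets of any special subgroup of $W_i$ by label preserving isomorphisms. This includes the additional control asserted in \cite{CDEK}.

\begin{proof}
Map $W_i$ onto the symmetric group $\mathfrak S_3$ by sending $a_i$ to $(12)$, $c$ to $(23)$, and all other generators to $1$. This is a homomorphism because $a_i$ and $c$ are nonadjacent. Its kernel $K_i$ is finitely generated and contains $H$. Set $N=K_1*_HK_2$.

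Let $W_1*_MW_2$ be either of the two amalgams. The two maps combine to a homomorphism $\rho\colon W_1*_MW_2\to\mathfrak S_3$. With $n=[\mathfrak S_3:\rho(M)]$, we claim that
\begin{equation}\label{eq:kernel}
\ker\rho=N*_H(H\times\F_{n-1}).
\end{equation}
Choose representatives of the $n$ left cosets of $\rho(M)$. Lift them to elements $x_j\in\langle a_1,c\rangle\leq W_1$ and also to elements $y_j\in\langle a_2,c\rangle\leq W_2$, for $0\leq j<n$, with $x_0=y_0=1$. All of these centralize $H$, and $t_j=x_jy_j^{-1}$ lies in $\ker\rho$.

Now let $\ker\rho$ act on the Bass--Serre tree. There are two orbits of vertices, represented by $W_1$ and $W_2$, with stabilizers $K_1$ and $K_2$. There are $n$ orbits of edges, represented by the $x_jM$. The edge $x_jM$ joins $W_1$ to $x_jW_2=t_jW_2$, and its stabilizer is $x_jHx_j^{-1}=H$. By the structure theorem for groups acting on trees \cite[I.5.4]{Ser},
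\[\ker\rho=\langle K_1*_HK_2,\ t_1,\dots,t_{n-1}\mid t_j^{-1}ht_j=h\text{ for }h\in H\rangle.\]
This proves \eqref{eq:kernel}.

We have $n=3$ for $W_\Gamma$ and $n=6$ for $W_{\Gamma'}$. The two kernels are therefore
\[K=N*_H(H\times\F_2),\qquad K'=N*_H(H\times\F_5).\]
Lemmas~\ref{lem:free} and~\ref{lem:replace} give a biLipschitz bijection $\Phi\colon K\to K'$ commuting with right multiplication by $N$. Define $\phi_i(kw)=\Phi(k)w$ for $k\in K$ and $w\in W_i$. This is well defined on $KW_i=W_\Gamma$, because $K\cap W_i=K_i\leq N$. Letting $w$ range over six coset representatives of $K_i$ in $W_i$ shows that $\phi_i$ is a bijective quasiisometry. The two maps agree on the finite-index subgroup $K$, so they are at bounded distance.
\end{proof}

\subsection{Cloning}

\begin{corollary}\label{cor:clone}
If $\Gamma'$ is obtained by cloning a clonable vertex $v$, there is a biLipschitz bijection $W_\Gamma\to W_{\Gamma'}$ that restricts to a label preserving isomorphism on each coset of $W_{\Gamma-\{v\}}$.
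\end{corollary}
\begin{proof}
Let $v$ be a satellite of distinct nonadjacent vertices $a$ and $c$. Unfold with
\[L=\lk(v),\quad\Gamma_1=\Gamma-\{v\},\quad\Gamma_2=L\cup\{c,v\},\quad a_1=a,\quad a_2=v.\]
The second copy of $c$ has link $L$, so it is a clone of $v$. Take the map $\phi_1$.
\end{proof}

This proves ($\Xi$).

\subsection{Coarse near doubles}
The \emph{link double} of $\Gamma$ at $v$ consists of two copies of $\Gamma-\{v\}$ glued along $\lk(v)$. Its RACG has index two in $W_\Gamma$. Indeed, for $N=W_{\Gamma-\{v\}}$ and $H=W_{\lk(v)}$, the retraction of $W_\Gamma=N*_H(H\times\langle v\rangle)$ onto $\langle v\rangle$ has kernel $N*_HvNv$.

\begin{proof}[Proof of \textup{(CND)}]
Cloning preserves all inclusions between links of existing vertices. After cloning each clonable singleton, we may therefore assume:
\begin{equation}\label{eq:Q}
\text{Every singleton lies in $Q$ or is a satellite of a vertex of $Q$.}
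\end{equation}
If $Q$ is nonempty, take the link double at some $v\in Q$. Write $u_0,u_1$ for the copies of a vertex $u\neq v$, which coincide exactly when $u\in\lk(v)$. Then:
\begin{itemize}
\item If $u$ is a satellite of $v$, then $u_0$ and $u_1$ are twins.
\item If $u,w\neq v$ and $\lk(u)\subset\lk(w)$, then $\lk(u_i)\subset\lk(w_i)$. This is clear if $u\notin\lk(v)$. If $u\in\lk(v)$, then also $w\in\lk(v)$, and the inclusion holds in both copies.
\end{itemize}
So the link double satisfies \eqref{eq:Q} for the clique $Q-\{v\}$. Repeating, we reach a graph without singletons.

In that graph a class of twins of odd size has at least three members, so they are clonable. Clone one vertex in each such class. The vertices can now be partitioned into pairs of twins. A pair generates an infinite dihedral group, whose Cayley graph is that of $\Z$. Apply Lemma~\ref{lem:replace} to each pair in turn, with $N$ generated by the other generators and $H$ by the link of the pair, to replace the dihedral group by $\Z$. The result is the RAAG on the graph obtained by identifying the two vertices of each pair, as in \cite{DJ}.
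\end{proof}

\section{The maximal product region graph}\label{sec:mprg}

We return to the setting of Section~\ref{sec:setup}. Call two regions, possibly equal, \emph{adjacent} if they contain a common flat. This relation defines the \emph{maximal product region graph} (MPRG).

The bijection $\phi_*$ is an isomorphism of MPRGs \cite{Oh}. To see this, consider regions $Z,Z'$ of types $J,J'$ and apply Lemma~\ref{lem:standard}. If they are disjoint, then $\pi_Z(Z')$ is a tree, since links contain no edges. If they meet, then $\pi_Z(Z')=Z\cap Z'$. This contains a flat when $J\cap J'$ contains a square (for a RACG) or an edge (for a RAAG), and is otherwise quasiisometric to a tree. So adjacency means that $\pi_Z(Z')$ is not quasiisometric to a tree, and Lemma~\ref{lem:qiproj} applies.

\subsection{Connectivity}
The next observation is from the proof of \cite[Lemma~6.4]{CDEK}, which follows \cite{Oh}.

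\begin{lemma}\label{lem:wall}
For each wall of $A_\Delta$ there is a region adjacent to all the regions that the wall crosses.
\end{lemma}
\begin{proof}
Let $a$ be the label of the wall. Its dual edges lie in one coset of $A_{\st(a)}$, and hence in one region $Z$, since $\st(a)$ is a join. A region crossed by the wall contains a dual edge $(x,xa)$, and its type contains some neighbor $b$ of $a$. It shares the flat $x\langle a,b\rangle$ with $Z$.
\end{proof}

\begin{proof}[Proof of \textup{(NS)}]
By Lemma~\ref{lem:wall}, the regions crossed by a wall of $A_\Delta$ determine a single component of the MPRG. If $a,b$ are adjacent in $\Delta$, all walls crossing $x\langle a,b\rangle$ determine the same component. Since $\Delta$ and the Cayley graph are connected, all walls do. So the MPRG of $A_\Delta$ is nonempty and connected, and hence so is that of $W_\Gamma$.

The diagonals of the squares in a thick join span a connected subgraph of the diagonal graph. Every square lies in a maximal thick join, and the types of adjacent regions share a square. Thus the diagonal graph is connected.

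Finally, the regions cover $W_\Gamma$, so $1$ is joined to any generator $s$ by a path each of whose edges lies in a region. One of those edges is labelled $s$. So $s$ lies in a thick join, and therefore in a square.
\end{proof}

\subsection{Ladders}

\begin{proof}[Proof of \textup{(L)}]
Let $C$ be as in Theorem~\ref{thm:rigid}. The set $\phi(\langle r,s\rangle)$ is unbounded, and only boundedly many walls cross any ball of radius $C$. So some wall separates the $C$--balls about two of its points. Let $\phi_*(Z)$ be the region that Lemma~\ref{lem:wall} gives for this wall. Let $J$ be the type of $Z$, and choose $J_0,\dots,J_k$ as in (L).

The regions $gW_{J_i}$, for $g\in\langle r,s\rangle$ and $0\leq i\leq k$, span a connected subgraph of the MPRG, because $grW_{J_0}=gW_{J_0}$ and $gsW_{J_k}=gW_{J_k}$. None of them is adjacent to $Z$. So the wall crosses none of their images under $\phi_*$, and these images all lie on one side of it. But they come within $C$ of every point of $\phi(\langle r,s\rangle)$, which contradicts the choice of the wall.
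\end{proof}

\begin{remark}
The hypotheses of \cite[Theorem~6.16]{CDEK} imply (L). They provide nonadjacent vertices $r,s$ and a connected graph $\mathcal Q$ whose vertices are maximal thick joins, adjacent when they share a square. Each of $r$ and $s$ lies in two joins at distance at least $3$ in $\mathcal Q$. For every $J$, deleting the joins that share a square with $J$ leaves a component $B$ such that $\mathcal Q-B$ has diameter at most $2$ in $\mathcal Q$. Hence $B$ includes a join containing $r$ and a join containing $s$. Take a path between them in $B$.

Their graph $\Gamma$ is assumed to be strongly CFS. It then has no separating clique, since the squares in a component of the diagonal graph cannot meet both sides of one.
\end{remark}

\section{Compliant cycles}\label{sec:cc}

\subsection{Compliant sets}

\begin{definition}[{cf.\ \cite[Definition~7.1]{CDEK}}]
The \emph{compliant} sets form the smallest family of subsets of $\Gamma$ that contains $\emptyset$ and the maximal thick joins and obeys these rules:
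\begin{enumerate}
\item[(C1)] If $K$ is a clique whose vertices are adjacent to all vertices of $S$, then $S$ is compliant if and only if $S\cup K$ is.
\item[(C2)] If $S_0,S_1$ are compliant and $T\subset\Gamma$ is empty or is contained in neither of them, then $S_0\cap S_1\cap\bigcap_{t\in T}\lk(t)$ is compliant.
\item[(C3)] If a join $S_0*S_1$ with $|S_0|=2$ and $|S_1|\geq3$ is compliant, then so is $S_0$.
\end{enumerate}
\end{definition}

We need only the following weak form of \cite[Proposition~7.2]{CDEK}, and the proof follows theirs in outline.

\begin{lemma}\label{lem:compliant}
If $S$ is compliant, then $\phi(gW_S)$ is at bounded Hausdorff distance from a standard set, with a bound independent of $g$.
\end{lemma}
\begin{proof}
This holds for $\emptyset$, and for maximal thick joins by Theorem~\ref{thm:rigid}. It is clearly preserved by (C1).

In (C2) we may assume the new set $U$ is nonempty, so no two vertices of $T$ are adjacent. If $T=\emptyset$, put $h=1$. Otherwise let $h$ be a word in $T$ that uses every letter, has no two consecutive letters equal, begins outside $S_0$, and ends outside $S_1$. This is the only reduced word for $h$, so $h$ is shortest in $W_{S_0}hW_{S_1}$ \cite[Section~4.3]{Dav}. By Lemma~\ref{lem:standard}, $gW_U$ is the projection of $ghW_{S_1}$ to $gW_{S_0}$. These cosets are at distance $|h|$ for every $g$, so Lemmas~\ref{lem:qiproj} and~\ref{lem:standard} give the claim for $U$.

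In (C3), let $xA_{S'}$ be a standard set uniformly close to $\phi(gW_{S_0*S_1})$. Since $gW_{S_0*S_1}$ lies in a region, $xA_{S'}$ lies in a neighborhood of a region, so $S'$ is contained in a join. It meets both sides, as $xA_{S'}$ contains a quasiflat. Thus $xA_{S'}$ is a product of two infinite regular trees. By Theorem~\ref{thm:kkl}, $\phi(gW_{S_0})$ is uniformly close to a fiber of this product, and the fibers are standard.
\end{proof}

\begin{definition}\label{def:cycle}
A \emph{compliant cycle} consists of a compliant set $S$ and distinct vertices $p_1,\dots,p_m$, with $m\geq3$, such that:
\begin{enumerate}
\item $p_i$ and $p_j$ are nonadjacent whenever $|i-j|\geq2$.
\item $p_1,p_m\in S$, and every other $p_j$ lies outside $S$ and has at most one neighbor in $S$.
\item For $1\leq j<m$, some compliant set $R_j$ contains $p_j$ and $p_{j+1}$ and meets $S$ in a clique.
\end{enumerate}
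\end{definition}

\begin{remark}
Hypotheses (1)--(5) of \cite[Theorem~7.5]{CDEK} already give a compliant cycle. Take $S=S_0$ and list the vertices of their paths $P_0,\dots,P_{q-1}$ in order. If $p_j,p_{j+1}$ lie on one path, let $R_j=\{p_j,p_{j+1}\}$. Otherwise let $R_j$ be their set $S_i$ between the two paths. Their hypotheses (1)--(4) exclude $m\leq2$.
\end{remark}

\subsection{Coarse geometry of a compliant cycle}
Fix a compliant cycle, and put
\[P=\{p_1,\dots,p_m\},\quad I=P-S,\quad R_m=S,\quad X=W_S,\quad D=\langle p_1,p_m\rangle=X\cap W_P.\]
Enlarge the constant $C$ of Theorem~\ref{thm:rigid} so that it serves in Lemma~\ref{lem:compliant} for $R_1,\dots,R_m$. Let $Y$ be a standard set within Hausdorff distance $C$ of $\phi(X)$, and let $f=\pi_Y\circ\phi$.

A wall with label $t\in I$ does not cross $X$. Call its halfspace $O$ disjoint from $X$ an \emph{outer halfspace}. Every element outside $W_{\Gamma-I}$ lies in an outer halfspace. A wall crossing both $X$ and $O$ crosses the wall bounding $O$, so it is labelled by the only neighbor of $t$ in $S$. The connected set $\pi_X(O)$ is therefore a vertex or an edge. Equivalently:
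\begin{equation}\label{eq:outer}
\text{At most one wall crosses both $X$ and $O$.}
\end{equation}

\begin{lemma}\label{lem:local}
There is $r\geq0$ such that, if $g\in W_P$ and $d(g,X)>r$, then $\pi_Y$ is constant on the $C$--ball about $\phi(g)$.
\end{lemma}
\begin{proof}
Suppose $\pi_Y$ does not collapse some edge $(x,xa)$ of the ball. Its wall is then dual to an edge $(y,ya)$ of $Y$, so the line $x\langle a\rangle$ is parallel to $y\langle a\rangle\subset Y$. Choose a neighbor $b$ of $a$, and let $E$ be a flat of $W_\Gamma$ with $\phi(E)$ within Hausdorff distance $C$ of $x\langle a,b\rangle$. Then $d(g,E)\leq r$ for some $r$ depending only on $\phi$ and $C$. By \eqref{eq:coarse}, some bounded neighborhood of $\pi_E(X)$ contains a biinfinite quasigeodesic, namely the pullback of $x\langle a\rangle$.

We claim that $E$ meets no outer halfspace $O$. If $E\subset O$, then $\pi_E(X)$ is bounded by \eqref{eq:outer}, which is impossible. If the wall bounding $O$ crosses $E$, identify $E$ with $\Z^2$ so that $E\cap O=\{(i,j)\mid i>0\}$. By (P1), $i\leq0$ on $\pi_E(X)$. Every wall dual to the $j$--direction crosses $O$, so at most one of them crosses $X$. Thus $\pi_E(X)$ lies in a half-strip. No bounded neighborhood of a half-strip contains a biinfinite quasigeodesic, so the claim follows.

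Hence $E\subset W_{\Gamma-I}$. The retraction $W_\Gamma\to W_P$ that kills the generators outside $P$ is $1$--Lipschitz, fixes $g$, and sends $E$ into $D\subset X$. Therefore $d(g,X)\leq r$.
\end{proof}

Call $g\in W_P$ \emph{far} if $d(g,X)>r$. A \emph{face} is a coset $g\langle p_j,p_{j+1}\rangle$ other than $D$, where $g\in W_P$ and indices are taken modulo $m$. Each face is a square or a line.

\begin{lemma}\label{lem:face}
For each face $F$ there is $y_F\in Y$ such that $d(f(g),y_F)\leq C$ for all $g\in F$, and $f(g)=y_F$ for all far $g\in F$.
\end{lemma}
\begin{proof}
The face $F=h\langle p_j,p_{j+1}\rangle$ lies in $Z=hW_{R_j}$. If $j<m$, then $\pi_X(Z)$ is bounded by Lemma~\ref{lem:standard}, since $R_j\cap S$ is a clique. If $j=m$, then $h\notin D$, so $h$ lies in an outer halfspace. The wall bounding it does not cross $Z=hW_S$, so again $\pi_X(Z)$ is bounded.

Let $Z'$ be a standard set within Hausdorff distance $C$ of $\phi(Z)$. By Lemmas~\ref{lem:qiproj} and~\ref{lem:standard}, $\pi_Y(Z')$ is a bounded standard set in a RAAG, and hence a single point $y_F$. For $g\in F$, the $C$--ball about $\phi(g)$ meets $Z'$. Now use (P1) and Lemma~\ref{lem:local}.
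\end{proof}

\subsection{The graphical criterion}
It remains to pass from face to face. The argument resembles the fans of Mihalik, Ruane, and Tschantz \cite{MRT}.

\begin{proof}[Proof of \textup{(CC)}]
The \emph{cone} of $g\in W_P$ is the set of $g'\in W_P$ such that $g$ lies on a geodesic from $1$ to $g'$. The generators $p\in P$ with $|gp|<|g|$ form a clique. By Definition~\ref{def:cycle}(1), the others form a nonempty interval in the cyclic order on $P$. For these $p$, call $gp$ a \emph{child} of $g$. The cone of $g$ consists of $g$ and the cones of its children, so it is infinite.

Let $g\in W_P-D$. Its cone lies in an outer halfspace, whose projection to $X$ is finite. So all but finitely many vertices of the cone are far. Say that $g$ has \emph{value} $y$ if $f=y$ on all but finitely many vertices of its cone.

Two vertices of a face $F$ that have values have the same value. Indeed, if $F$ is a square, both cones contain the cone of the longest element of $F$. If $F$ is a line, each cone contains a ray of $F$, so both values are $y_F$ by Lemma~\ref{lem:face}.

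Next we show that every $g\in W_P-D$ has a value. Adjacent far vertices lie in a common face, so $f$ agrees on them. Hence a vertex has a value if its entire cone is far, and this is the case for all but finitely many vertices in the cone of $g$. Suppose some vertex of that cone has no value, and take a longest one, $g'$. Its children have values. Children given by cyclically consecutive generators share a face, so all these values agree. Then $g'$ has that value too, a contradiction.

For $w\in D$, the faces through $w$ show that $wp_2,\dots,wp_{m-1}$ have a common value $y(w)$. The face $w\langle p_1,p_2\rangle$ gives $y(w)=y(wp_1)$, and the face $w\langle p_{m-1},p_m\rangle$ gives $y(w)=y(wp_m)$. So $y(w)=y$ is independent of $w$.

The face $F=wp_2D$ is a line, so $y_F=y$, and thus $d(f(wp_2),y)\leq C$ for all $w\in D$. But the points $\phi(wp_2)$ form an unbounded set within bounded distance of $Y$, so their projections $f(wp_2)$ form an unbounded set. This contradiction proves (CC) and completes the proof of Theorem~\ref{thm:neg}.
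\end{proof}

\section{Further questions}

By \eqref{eq:kernel}, the question in \cite{CDEK} of whether cloning and unfolding preserve commensurability takes the following form.

\begin{question}
For $N$ and $H$ as in the proof of Proposition~\ref{prop:unfold}, when are $N*_H(H\times\F_2)$ and $N*_H(H\times\F_5)$ commensurable?
\end{question}

We have not tested the weaker hypotheses of Theorem~\ref{thm:neg} by computer.

\begin{question}
Do \textup{(L)} and \textup{(CC)}, applied after link doubling, decide any of the eight graphs on eleven vertices left open in \cite{CDEK}?
\end{question}

\end{document}
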